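\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ee}{\mathrm e}
\newcommand{\Lop}{\mathcal L}
\newcommand{\dx}{\,dx}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\begin{document}
\title{A short proof of global strong solvability for the three-dimensional
quantum Navier--Stokes--Poisson system with far-field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
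Huang and Zhou showed that the quantum Navier--Stokes--Poisson system on
$\R^3$ with pressure $\rho^\gamma$, $1\le\gamma\le3$, has a unique global
strong solution for large data of finite mass whose density is positive and
vanishes at infinity. We give a short, self-contained proof of their full
theorem. Hardy's inequality bounds both the electric field and the maximum
of the density in terms of the Fisher information and its dissipation.
The equation for the specific energy of the effective flow is then used
twice. In integrated form it controls these two quantities. In pointwise
form it gives one comparison argument, valid for all $1\le\gamma\le3$, that
bounds the effective velocity and $|\log(\rho/\rho_0)|$ together.
The solution is constructed in its final regularity class from a semilinear
parabolic system in $H^2$, so no approximation is needed. The proof does not
use the sign of the Poisson force.
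\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper concerns a viscous quantum fluid that fills $\R^3$, carries a
finite total charge and thins out to vacuum at infinity. Huang and Zhou
\cite{HZ} proved that such a fluid remains regular for all time, however
large its initial state. Our purpose is to reach the same theorem by a
simpler argument.

The density $\rho$, the velocity $u$ and the potential $V$ satisfy
\begin{subequations}\label{eq:model}
\begin{align}
 \rho_t+\Div(\rho u)&=0,\label{eq:mass}\\
 (\rho u)_t+\Div(\rho u\otimes u)+D\rho^\gamma
 &=\Div\bigl(\rho(Du+Du^T)\bigr)+\Div(\rho D^2\log\rho)-\rho DV,
 \label{eq:mom}\\
 -\ell^2\Delta V&=\rho,\qquad \lim_{|x|\to\infty}V(t,x)=0,\label{eq:poisson}
\end{align}
\end{subequations}
where $\ell>0$ is fixed, $D$ is the spatial gradient,
$(Du)_{ij}=\partial_ju_i$, and the divergence of a matrix is taken row by
row. The third-order term is the Bohm force, which is the Korteweg force
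\cite{DS} with capillarity $1/\rho$. We prescribe
\begin{equation}\label{eq:initial-far}
 (\rho,u)|_{t=0}=(\rho_0,u_0),\qquad
 (\rho,u,DV)(t,x)\longrightarrow(0,0,0)\quad(|x|\to\infty).
\end{equation}

\subsection*{Main result}
We use the variables
\[
 h=\log\rho,\qquad g=Dh,\qquad v=u+g,\qquad
 p=\gamma\rho^{\gamma-1}g,\qquad E=DV,
\]
and mark their initial values with the subscript $0$. Put $\sigma=1$ if
$\gamma=1$ and $\sigma=0$ otherwise. For a space $Z$ of functions on $\R^3$,
$C_tZ$ and $L^q_tZ$ denote the continuous and the $L^q$ paths in $Z$ over
the compact time interval under discussion. The notion of solution is that
of \cite{HZ}.

\begin{definition}\label{def:strong}
A triple $(\rho,u,V)$ is a \emph{positive strong solution} on $[0,T]$ if the
following hold. The density is continuous and positive. Every distributional
derivative in \eqref{eq:model} is locally integrable, and the equations are
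satisfied almost everywhere. At each time the limits in
\eqref{eq:initial-far} hold, and $V(t)$ is a continuous distributional
solution of \eqref{eq:poisson}.
\end{definition}

\begin{theorem}[Huang--Zhou \cite{HZ}]\label{thm:main}
Let $\ell>0$ and $1\le\gamma\le3$. Suppose that $\rho_0$ is continuous and
everywhere positive and that
\begin{equation}\label{eq:initial}
 \rho_0\in L^1\cap H^3,\qquad u_0\in H^2,\qquad
 g_0\in L^\infty,\qquad Dg_0\in H^1 .
\end{equation}
If $1<\gamma<5/4$, suppose also that $p_0\in L^2$. Then there is a global
positive strong solution of \eqref{eq:model}--\eqref{eq:initial-far} such
that, on every interval $[0,T]$,
\begin{subequations}\label{eq:regularity}
\begin{align}
 &\rho\in C_tH^3\cap L^2_tH^4,\qquad
   \rho_t\in C_tH^1\cap L^2_tH^2,\label{eq:reg-rho}\\
 &u+\sigma tg_0,\quad v-v_0+\sigma tg_0,\quad g-g_0\in C_tH^2,
   \label{eq:reg-shifts}\\
 &Du,\ Dv,\ Dg\in C_tH^1\cap L^2_tH^2,\qquad
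   u\in L^2_tH^3\quad\text{if }\gamma>1,\label{eq:reg-spatial}\\
 &u_t+\sigma g_0,\quad v_t+\sigma g_0,\quad g_t
   \in C_tL^2\cap L^2_tH^1,\label{eq:reg-time}\\
 &E\in C_tH^4\cap L^2_tH^5,\label{eq:reg-field}
\end{align}
\end{subequations}
with $\rho(0)=\rho_0$ in $H^3$ and $(u+\sigma tg_0)(0)=u_0$ in $H^2$.
No other positive strong solution on $[0,T]$ has this regularity and these
traces. For $0\le t\le T$,
\begin{gather}
 \int\rho(t)\dx=M:=\int\rho_0\dx,\qquad
 C_T^{-1}\rho_0\le\rho(t)\le C_T\rho_0\quad\text{on }\R^3,
 \label{eq:relative}\\
 \|\rho(t)\|_\infty+\|v(t)\|_\infty+\|g(t)\|_\infty
 +\|E(t)\|_{W^{1,\infty}}\le C_T,\label{eq:sup}
\end{gather}
where $C_T\ge1$ is determined by $T,\ell,\gamma$ and upper bounds for
\begin{equation}\label{eq:dependence}
 M,\qquad\|\rho_0\|_\infty,\qquad\|u_0\|_\infty,\qquad L:=\|g_0\|_\infty .
\end{equation}
Finally, $V\in C_tC_0$, and each of $\rho,u,v,g,E,V$ vanishes at spatial
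infinity uniformly on $[0,T]$.
\end{theorem}

\begin{remark}
In \cite{HZ} the constant $C_T$ may depend on all the norms in the
hypotheses. These control \eqref{eq:dependence}, so the statement above
contains the original one. Our proof uses only the size of $E$ and its linear
dependence on $\rho$. It therefore applies unchanged to the attractive force
$+\rho DV$.
\end{remark}

\subsection*{Relation to earlier work}
The effective velocity $v$ comes from the entropy of Bresch, Desjardins and
Lin \cite{BDL}. J\"ungel used it to put the quantum Navier--Stokes equations
in parabolic form \cite{J10,J11}, and energies in which $D\log\rho$ is
treated as a second velocity appear in \cite{BGL}. In the absence of a field,
large strong solutions away from vacuum were constructed on the torus
\cite{HMZ,HM}, in the whole space \cite{HGL} and in bounded domains
\cite{LLZ}. Gu, Huang and Lei \cite{GHL} allowed far-field vacuum, for
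$1\le\gamma<8/3$ in three dimensions. With Poisson coupling, Huang and Zhou
covered $1\le\gamma\le3$ both for a positive background \cite{HZb} and for
far-field vacuum \cite{HZ}. We know of no earlier proof of
Theorem~\ref{thm:main} other than the one in \cite{HZ}.

Several ingredients below are taken from these papers. The bound for $\rho$
in $L^2_tL^\infty$ appears in \cite[Corollary 3.2]{LLZ}, and its use at
$\gamma=3$ is due to \cite{HZ,HZb}. Density-weighted moments of the effective
specific energy are estimated on the torus in \cite{HZb} for $\gamma>1$.
Our comparison function adds this energy to a relative logarithmic density,
and at $\gamma=1$ it is a variant of the function in \cite[Section 5]{GHL}.
The equations for $(v,g)$ and continuation under pointwise bounds on
$\rho,v,g$ are also used in \cite{GHL}. From \cite{HZ} we take the
subtraction of a smooth profile, the lower bound for $h$ by Duhamel's formula
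(Lemma~4.4 there) and the analysis of the data (Lemma~A.1 there).
Whatever we need from these works is proved here.

\subsection*{Outline of the proof}
The proof in \cite{HZ} solves a weighted conservative system for mollified
data. It combines the physical, effective, Fisher and field energies, and it
runs different comparison arguments for $\gamma=1$ and $\gamma>1$.
H\"older estimates, a spatial integrability argument and passages to the limit
then recover the Sobolev class. We simplify this scheme in four places.

First, the operator $\Delta^{-1}\Div$ maps $H^1(\R^3)$ into $L^\infty$, so
$\rho/\rho_0$ is a locally Lipschitz function of $g-g_0$. The problem becomes
a semilinear parabolic system for $(v,g)$ alone. One contraction in $H^2$
gives existence and uniqueness in the class of the theorem
(Section~\ref{sec:effective}), and all estimates are made on that solution.

Second, let $I=\int\rho|g|^2$ and $J=\int\rho(\Div g)^2$. Hardy's inequality
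and the one-sided bound $-\Delta\rho\le\rho|\Div g|$ give
\[
 4\pi\ell^2\|E\|_\infty\le I\le(MJ)^{1/2},\qquad
 4\pi\|\rho\|_\infty\le(IJ)^{1/2}.
\]
A single energy inequality then bounds $E$ in $L^\infty_tL^\infty$ and $\rho$
in $L^2_tL^\infty$ (Section~\ref{sec:energy}). The physical energy, the field
energy and the Hessian of $\sqrt\rho$ are not needed.

Third, let $B$ be the specific energy of the effective flow, and let $\theta$
be the difference between $h$ and the heat flow of $h_0$. Young's inequality
shows that $B+\theta$ satisfies a parabolic inequality with source at most
$C_T(1+\rho^2)(1+B)$ for every $1\le\gamma\le3$. The bound for $v$ and both
bounds for $\rho/\rho_0$ follow from one use of Gr\"onwall's lemma
(Section~\ref{subsec:comparison}).

Fourth, the gradient of $(\rho,\rho v)$ then obeys a linear integral
inequality. This bounds $g$ without H\"older estimates
(Section~\ref{subsec:gradient}).

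Section~\ref{sec:proof} continues the solution and reads off its regularity.
The facts about the data and the contraction argument are in
Appendix~\ref{app:local}.

\subsection*{Notation}
Spatial integrals and function spaces are over $\R^3$, $\|\cdot\|_q$ is the
$L^q$ norm, and $C_0$ is the space of continuous functions vanishing at
infinity. Matrices carry the Frobenius norm, and repeated indices are summed.
We write $\lesssim$ for an inequality up to an absolute constant. Let
$G_t(x)=(4\pi t)^{-3/2}\ee^{-|x|^2/(4t)}$ and $\Gamma(x)=(4\pi|x|)^{-1}$.
We fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near the origin,
and put $\chi_R=\chi(\cdot/R)$. Testing with $\chi_R$ shows that
$\int\Div f\dx=0$ whenever $f$ and $\Div f$ are integrable.

We use Sobolev's inequality in the following form
\cite[Section II.6]{Galdi}: if $f\in L^1_{\rm loc}$ and $Df\in L^2$, then
$\|f-c\|_6\lesssim\|Df\|_2$ for some constant $c$. The space
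\[
 X=\{f\in L^6:\ Df\in H^1\},\qquad\|f\|_X=\|Df\|_{H^1},
\]
thus has continuous embeddings $H^2\subset X\subset W^{1,6}\subset C_0$.
We also use the inequalities of Hardy \cite[Section II.6]{Galdi} and
Gagliardo--Nirenberg \cite{Nirenberg},
\begin{alignat}{2}
 \int\frac{f(x')^2}{|x-x'|^2}\,dx'&\le4\|Df\|_2^2
 &\qquad&(f\in H^1,\ x\in\R^3),\label{eq:hardy}\\
 \|Df\|_4^2&\lesssim\|f\|_\infty\|D^2f\|_2&&(f\in X).\label{eq:GN}
\end{alignat}
For $f\in L^1\cap L^2$, the potential $\Gamma*f$ is the only solution of
$-\Delta\phi=f$ in $C_0$, and
\begin{equation}\label{eq:newton}
 \|\Gamma*f\|_\infty+\|D\Gamma*f\|_{H^{k+1}}
 \lesssim\|f\|_1+\|f\|_{H^k},\qquad0\le k\le4 .
\end{equation}
This follows by Fourier transformation, because $|\xi|^{-2}$ is integrable on
the unit ball and square integrable outside it. Duhamel's formula for the heat
equation will be applied to bounded continuous solutions with source in
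$L^1_tL^\infty$.

\section{Effective equations and local solutions}\label{sec:effective}

\subsection{The drift--diffusion operator}

The equations are most easily expressed through the operator
\[
 \Lop f=f_t+u\cdot Df-\rho^{-1}\Div(\rho Df)
       =f_t-\Delta f+(v-2g)\cdot Df,
\]
which acts on vector fields componentwise.

\begin{lemma}\label{lem:effective}
Let $\rho>0$, $u$ and $g=D\log\rho$ be continuous, and suppose that $u$ and $g$
have one time derivative and two spatial derivatives in $L^2_{\rm loc}$.
If \eqref{eq:mass} holds, then
\begin{gather}
 (\partial_t-\Delta)h=|g|^2-v\cdot g-\Div v,\label{eq:heat-h}\\
 \Lop h=-|g|^2-\Div v,\qquad
 \rho\Lop g=-\Div(\rho Dv^T),\label{eq:Lh}
\end{gather}
and \eqref{eq:mom} is equivalent to
\begin{equation}\label{eq:Lv}
 \Lop v=-p-E .
\end{equation}
Moreover, for continuous $f$ with $f_t,Df,D^2f\in L^1_{\rm loc}$,
\begin{equation}\label{eq:conservative}
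 \rho\Lop f=(\rho f)_t+\Div(\rho fu-\rho Df)
 =(\partial_t-\Delta)(\rho f)+\Div(\rho fv).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:mass} says that $h_t=-\Div u-u\cdot g$. Inserting $u=v-g$
gives \eqref{eq:heat-h} and the formula for $\Lop h$. Since $Dg$ is symmetric,
the gradient of the same equation is
\[
 \rho(g_t+u\cdot Dg)=-\Div(\rho Du^T).
\]
Subtracting $\Div(\rho Dg)$ gives the formula for $\Lop g$.
By \eqref{eq:mass}, equation \eqref{eq:mom} reads
\[
 \rho(u_t+u\cdot Du)=\Div(\rho Dv)+\Div(\rho Du^T)-\rho(p+E),
\]
and the sum of the last two displays is $\rho$ times \eqref{eq:Lv}.
Finally, \eqref{eq:conservative} is the product rule together with
\eqref{eq:mass} and $\rho u=\rho v-D\rho$.
\end{proof}

\subsection{A semilinear system for the two velocities}

From now on the data satisfy the hypotheses of Theorem~\ref{thm:main}.
For a vector field $z\in L^2$, let $Qz=\Delta^{-1}\Div z$ be the function in
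$L^6$ whose gradient is the orthogonal projection of $z$ onto the curl-free
fields. It exists by Sobolev's inequality. The projection is a Fourier
multiplier of norm one, so
\begin{equation}\label{eq:Q}
 \|Qz\|_X\le\|z\|_{H^1},\qquad
 DQz=z\ \text{ if }\curl z=0,\qquad
 QDf=f\ \text{ if }f\in L^6,\ Df\in L^2 .
\end{equation}
We take $W=(v,g)$ as the only unknown and \emph{define}
\begin{equation}\label{eq:closure}
 q=Q(g-g_0),\quad\rho=\rho_0\ee^q,\quad p=\gamma\rho^{\gamma-1}g,\quad
 V=\ell^{-2}\Gamma*\rho,\quad E=DV .
\end{equation}
The system to be solved consists of \eqref{eq:Lv} and the gradient of
\eqref{eq:heat-h}:
\begin{equation}\label{eq:W}
 \begin{aligned}
 v_t-\Delta v&=-(v-2g)\cdot Dv-p-E,\\
 g_t-\Delta g+D\Div v&=D(|g|^2-v\cdot g).
 \end{aligned}
\end{equation}
It has the form $W_t-\mathcal PW=\mathcal N(W,DW)-(p+E,0)$, where
$\mathcal PW=(\Delta v,\Delta g-D\Div v)$ and $\mathcal N$ is bilinear with
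constant coefficients.

The hypotheses do not place $g_0$ in $L^2$, so we subtract the smooth profile
$d=G_1*g_0$. By Lemma~\ref{lem:data},
\begin{equation}\label{eq:data}
 g_0,d\in X,\qquad g_0-d\in H^2,\qquad d\in W^{3,\infty},\qquad
 Dd\in H^2,\qquad p_0\in H^1\ \text{ if }\gamma>1 .
\end{equation}
Put $\overline W=((1-\sigma t)d,d)$ and $y=(w,z)=W-\overline W$. Then
\eqref{eq:W} with $W(0)=(v_0,g_0)$ becomes
\begin{equation}\label{eq:y}
 y_t-\mathcal Py=F(t,y),\qquad y(0)=(u_0+g_0-d,\ g_0-d)\in H^2,
\end{equation}
where
\[
 F(t,y)=\mathcal P\overline W+\mathcal N(W,DW)-(p-\sigma d+E,\,0).
\]
This nonlinearity loses only one derivative.

\begin{lemma}\label{lem:lipschitz}
The map $F:[0,\infty)\times H^2\to H^1$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
The bounded functions with gradient in $L^3$ form a Banach algebra
$\mathcal A$ under the norm $\|f\|_\infty+\|Df\|_3$. It contains $X$, and
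$\|f\phi\|_{H^1}\lesssim\|f\|_{\mathcal A}\|\phi\|_{H^1}$ because
$H^1\subset L^6$. By \eqref{eq:Q} and \eqref{eq:data}, the quantities
$\mathcal P\overline W\in H^1$, $W\in X$, $g-g_0\in H^2$ and $q\in X$ are
continuous affine functions of $(t,y)$. This settles the first two terms of
$F$.

The exponential is Lipschitz on bounded subsets of $\mathcal A$, and
$\ee^q\mapsto E$ is a bounded linear map from $L^\infty$ to $H^1$ by
\eqref{eq:newton}. This settles the field. For the pressure we have
\begin{equation}\label{eq:pressure}
 p-\sigma d=
 \begin{cases}
  z,&\gamma=1,\\
  \ee^{(\gamma-1)q}\bigl(p_0+\gamma\rho_0^{\gamma-1}(g-g_0)\bigr),&\gamma>1 .
 \end{cases}
\end{equation}
Since $\rho_0^{\gamma-1}\in W^{1,\infty}$, the last factor is a continuous
affine function of $y$ with values in $H^1$, and the product estimate applies
again.
\end{proof}

The usual contraction argument, recalled in Appendix~\ref{subsec:contraction},
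now gives the local solution.

\begin{proposition}\label{prop:local}
Problem \eqref{eq:y} has a solution on an interval $[0,T_*)$,
$0<T_*\le\infty$, such that
\begin{equation}\label{eq:y-reg}
 y\in C_tH^2\cap L^2_tH^3,\qquad y_t\in C_tL^2\cap L^2_tH^1
\end{equation}
on $[0,S]$ for every $S<T_*$. It is the only solution in $C([0,S];H^2)$, and
$\|y(t)\|_{H^2}$ is unbounded if $T_*<\infty$. The density in
\eqref{eq:closure} satisfies $D\log\rho=g$, and with $u=v-g$ the triple
$(\rho,u,V)$ solves \eqref{eq:model} with initial values $(\rho_0,u_0)$.
\end{proposition}

\section{The energy identity and the Fisher information}\label{sec:energy}

In this section and the next, $T>0$ is fixed and we study the solution of
Proposition~\ref{prop:local} on $[0,S]$, where $S\le T$ and $S<T_*$.
Constants $C_T$ have the dependence stated in Theorem~\ref{thm:main} and are
independent of $S$. To justify the computations we use the following
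qualitative consequences of \eqref{eq:closure}, \eqref{eq:data} and
\eqref{eq:y-reg}:
\begin{equation}\label{eq:qualitative}
 v,\ g,\ h-h_0\in C_tX,\qquad Dv\in L^2_tL^\infty,\qquad
 v_t,\ g_t,\ h_t\in L^\infty_t(L^2+L^\infty).
\end{equation}
In particular $\rho$ is at most a multiple of $\rho_0\in L^1\cap C_0$ on
$[0,S]$.

\subsection{Integration against the density}

Call a bounded continuous function $f$ on $[0,S]\times\R^3$ \emph{admissible}
if $\rho(|f_t|+|Df|^2+|D^2f|)$ is integrable there. It is enough that these
three derivatives lie in $L^\infty_t(L^2+L^\infty)$. By
\eqref{eq:qualitative}, $\rho^{\gamma-1}$ and the components of $v$ and $g$ are
admissible. Admissible functions form a vector space, which is preserved by
composition with any $\Phi\in C^2(\R)$, and
\begin{equation}\label{eq:chain}
 \Lop\Phi(f)=\Phi'(f)\Lop f-\Phi''(f)|Df|^2 .
\end{equation}
Conservation of mass, the energy balance and the maximum principle all come
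from one identity.

\begin{lemma}\label{lem:integration}
For admissible $f$ and $0\le t\le S$,
\begin{equation}\label{eq:integration}
 \int(\rho f)(t)\dx=\int\rho_0f(0)\dx+\int_0^t\!\!\int\rho\Lop f\dx\,ds .
\end{equation}
In particular $\int\rho(t)\dx=M$. If $\Lop f\le\psi(t)$ almost everywhere with
$\psi\in L^1(0,S)$, then
\[
 f(t,x)\le m(t):=\sup f(0)+\int_0^t\psi\,ds .
\]
\end{lemma}

\begin{proof}
The flux $\rho fu-\rho Df$ in \eqref{eq:conservative} is integrable. Testing
with $\chi_R$ and letting $R\to\infty$ gives \eqref{eq:integration}.
For the last assertion, the function $(f-m)_+^3$ is admissible and vanishes
initially, and $\Lop(f-m)_+^3\le0$ by \eqref{eq:chain}. Hence
$\int\rho(f-m)_+^3\dx=0$ at each time, and $f\le m$ because $\rho>0$.
\end{proof}

\subsection{Two consequences of Hardy's inequality}

The Fisher information and the part of its dissipation that we need are
\[
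 I(t)=\int\rho|g|^2\dx,\qquad J(t)=\int\rho(\Div g)^2\dx .
\]
Since $4|D\sqrt\rho|^2=\rho|g|^2$, inequality \eqref{eq:hardy} for
$f=\sqrt\rho$ reads
\begin{equation}\label{eq:hardy-rho}
 \int\frac{\rho(t,x')}{|x-x'|^2}\,dx'\le I(t),\qquad x\in\R^3 .
\end{equation}
The kernel here is a multiple both of $|D\Gamma|$ and of $\Gamma^2$. The first
fact controls the field, and the second controls the density.

\begin{lemma}\label{lem:hardy}
At every time,
\[
 4\pi\ell^2\|E\|_\infty\le I\le(MJ)^{1/2},\qquad
 4\pi\|\rho\|_\infty\le(IJ)^{1/2}.
\]
\end{lemma}

\begin{proof}
As $E=\ell^{-2}D\Gamma*\rho$, the first inequality follows from
\eqref{eq:hardy-rho}. The function
\[
 \Delta\rho=\Div(\rho g)=\rho\Div g+\rho|g|^2
\]
belongs to $L^1\cap L^2$ and has integral zero. Thus
$I=-\int\rho\Div g\dx\le(MJ)^{1/2}$. It also satisfies
$-\Delta\rho\le\rho|\Div g|$. Since $\rho\in C_0$, we have
$\rho=\Gamma*(-\Delta\rho)$, and therefore
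\[
 4\pi\rho(x)\le\int\frac{\rho(x')|\Div g(x')|}{|x-x'|}\,dx'
 \le\left(\int\frac{\rho(x')}{|x-x'|^2}\,dx'\right)^{1/2}J^{1/2}
 \le(IJ)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The specific energy}

Set $\Pi=\rho^{\gamma-1}/(\gamma-1)$ if $\gamma>1$ and $\Pi=0$ if $\gamma=1$,
and put
\[
 B=\tfrac12|v|^2+\Pi,\qquad r=(\gamma-1)\Pi .
\]
In both cases $p=(\gamma r+\sigma)g$. As a function of $h$, the internal energy
$\Pi$ has first derivative $r$ and second derivative $(\gamma-1)r$. The chain
rule and \eqref{eq:Lh} give $\Lop\Pi=-r\Div v-\gamma r|g|^2$. Together with
\eqref{eq:Lv} this yields
\begin{equation}\label{eq:LB}
 \Lop B=-|Dv|^2-\gamma r|g|^2-(r\Div v+\gamma r\,v\cdot g)
        -v\cdot(E+\sigma g).
\end{equation}
We integrate this identity now and use it pointwise in
Section~\ref{sec:pointwise}.

\begin{proposition}\label{prop:energy}
We have
\[
 \sup_{0\le t\le S}\bigl(I(t)+\|E(t)\|_\infty\bigr)
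 +\int_0^S\|\rho(t)\|_\infty^2\,dt\le C_T .
\]
\end{proposition}

\begin{proof}
Let $\mathscr E=\int\rho(B+\frac12|g|^2)\dx$. The third term of \eqref{eq:LB},
multiplied by $\rho$, is $-\Div(\rho rv)$. By \eqref{eq:Lh} and the symmetry of
$Dg$,
\[
 \rho\Lop\bigl(\tfrac12|g|^2\bigr)
 =-\rho|Dg|^2+\rho\,Dg:Dv-\partial_j(\rho g_i\partial_iv_j).
\]
Both divergences have integral zero. By \eqref{eq:integration}, $\mathscr E$ is
absolutely continuous and
\[
 \mathscr E'+\int\rho\bigl(|Dv|^2-Dg:Dv+|Dg|^2\bigr)\dx
 \le\int\rho|v||g|\dx+\int\rho|v||E|\dx .
\]
The quadratic form on the left is at least
$\frac34|Dg|^2\ge\frac14(\Div g)^2$. On the right, the first integral is at
most $\mathscr E$, and Lemma~\ref{lem:hardy} bounds the second by
\[
 (2M\mathscr E)^{1/2}\,\frac{(MJ)^{1/2}}{4\pi\ell^2}
 \le\frac J8+\frac{M^2}{4\pi^2\ell^4}\,\mathscr E .
\]
Consequently
\[
 \mathscr E'+\frac J8\le\Bigl(1+\frac{M^2}{4\pi^2\ell^4}\Bigr)\mathscr E,
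 \qquad\mathscr E(0)\le M\bigl(\|B(0)\|_\infty+\tfrac12L^2\bigr).
\]
Gr\"onwall's lemma gives $\sup\mathscr E+\int_0^SJ\,dt\le C_T$. Since
$I\le2\mathscr E$, Lemma~\ref{lem:hardy} completes the proof.
\end{proof}

\section{Pointwise bounds for the velocities and the relative density}
\label{sec:pointwise}

\subsection{One comparison for all pressure laws}\label{subsec:comparison}

The damping term $-\gamma r|g|^2$ in \eqref{eq:LB} degenerates at vacuum and is
absent for $\gamma=1$. The equation for $h$ supplies the term $-|g|^2$. Since
$h$ is unbounded, we measure it from the heat flow of its initial value:
\[
 \bar h(t)=G_t*h_0,\qquad\theta=h-\bar h .
\]
The function $h_0$ is $L$-Lipschitz and $\int|x|^2G_t\dx=6t$. Hence
\begin{equation}\label{eq:hbar}
 |\bar h-h_0|\le L\sqrt{6t},\qquad|D\bar h|\le L,\qquad
 \|D^2\bar h\|_2\le\|Dg_0\|_2,\qquad\bar h_t=\Delta\bar h .
\end{equation}
By \eqref{eq:qualitative}, $\theta$ is admissible, and $\theta(0)=0$.

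\begin{proposition}\label{prop:comparison}
On $[0,S]\times\R^3$ we have $|v|\le C_T$ and
$C_T^{-1}\rho_0\le\rho\le C_T\rho_0$.
\end{proposition}

\begin{proof}
Put $\beta(t)=1+\sup_{s\le t}\|B(s)\|_\infty$ and
$k(t)=1+\|\rho(t)\|_\infty^2$. By \eqref{eq:Lh} and \eqref{eq:hbar},
\[
 \Lop\theta=-|g|^2-\Div v-(v-2g)\cdot D\bar h .
\]
Add this to \eqref{eq:LB} and apply $-a^2+ab\le b^2/4$ three times:
\begin{align*}
 \Lop(B+\theta)
 &\le\bigl(-|Dv|^2+\sqrt3(1+r)|Dv|\bigr)+\gamma r\bigl(-|g|^2+|v||g|\bigr)\\
 &\qquad+\bigl(-|g|^2+(|v|+2L)|g|\bigr)+(|E|+L)|v|\\
 &\le\tfrac34(1+r)^2+\tfrac\gamma4r|v|^2+\tfrac14(|v|+2L)^2+(|E|+L)|v| .
\end{align*}
Here $r\le2B$, $|v|^2\le2B$, and $|E|\le C_T$ by
Proposition~\ref{prop:energy}. The last line is thus at most $C_T(1+r)(1+B)$.
Since $0\le\gamma-1\le2$, we also have $r\le\rho^{\gamma-1}\le k$.
Lemma~\ref{lem:integration} gives
\begin{equation}\label{eq:upper}
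 (B+\theta)(t,x)\le\|B(0)\|_\infty+C_T\int_0^tk\beta\,ds .
\end{equation}
On the other hand, \eqref{eq:heat-h} can be written as
\[
 (\partial_t-\Delta)\theta=|g-\tfrac12v|^2-\tfrac14|v|^2-\Div v .
\]
In Duhamel's formula we discard the first term and move the divergence onto
the kernel. As $\|DG_t\|_1\lesssim t^{-1/2}$, we obtain
\begin{equation}\label{eq:lower}
 -\theta(t,x)\le\tfrac12\int_0^t\beta\,ds+C_T\beta(t)^{1/2}.
\end{equation}
The right-hand sides of \eqref{eq:upper} and \eqref{eq:lower} are nondecreasing
in $t$. Adding the two inequalities and absorbing the square root, we find
\[
 \beta(t)\le C_T+C_T\int_0^tk\beta\,ds .
\]
By Proposition~\ref{prop:energy}, $\int_0^Sk\,dt\le C_T$, so $\beta\le C_T$.
Because $B\ge0$, the same two inequalities now give $|\theta|\le C_T$, and
\eqref{eq:hbar} gives $|h-h_0|\le C_T$.
\end{proof}

\subsection{The logarithmic gradient}\label{subsec:gradient}

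Once $\rho$, $v$ and $E$ are bounded, the pair $(\rho,\rho v)$ solves a heat
equation whose source grows only linearly with its gradient.

\begin{proposition}\label{prop:gradient}
On $[0,S]\times\R^3$ we have $|g|+|DE|\le C_T$.
\end{proposition}

\begin{proof}
Set $U=(\rho,\rho v)$ and
\[
 N(t)=1+\|g(t)\|_\infty+\|Dv(t)\|_\infty,\qquad
 K(t)=\int_0^t(t-s)^{-1/2}N(s)\,ds .
\]
By \eqref{eq:qualitative}, $N$ is integrable on $(0,S)$. Taking $f=1$ and
$f=v_i$ in \eqref{eq:conservative} gives
\[
 (\partial_t-\Delta)U=-\partial_j(v_jU)-(0,\rho p+\rho E).
\]
Propositions~\ref{prop:energy} and~\ref{prop:comparison} bound the right-hand
side in modulus by $C_TN(t)\rho_0$. From
$\rho_0(x-x')\le\ee^{L|x'|}\rho_0(x)$ and Gaussian scaling we get
\[
 G_t*\rho_0+\sqrt t\,|DG_t|*\rho_0\le C_T\rho_0,\qquad0<t\le T .
\]
The gradient of Duhamel's formula therefore satisfies
\begin{equation}\label{eq:DU}
 |DU(t)-DG_t*U(0)|\le C_TK(t)\rho_0 .
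\end{equation}
We have $|U(0)|\le C_T\rho_0$. The identities $\rho g=D\rho$ and
$\rho Dv=D(\rho v)-v\otimes D\rho$ show that $|g|+|Dv|\le C_T|DU|/\rho_0$.
Hence
\[
 N(t)\le C_T\bigl(t^{-1/2}+K(t)\bigr).
\]
Insert this in the definition of $K$. Since
$\int_\tau^t(t-s)^{-1/2}(s-\tau)^{-1/2}\,ds=\pi$, the result is
\[
 K(t)\le C_T\Bigl(1+\int_0^tN\,ds\Bigr).
\]
The last two inequalities and Gr\"onwall's lemma bound $\int_0^tN\,ds$, and
hence $K$, by $C_T$.

In the density component of \eqref{eq:DU} we may place the derivative on the
datum, which gives $|DG_t*\rho_0|=|G_t*(\rho_0g_0)|\le C_T\rho_0$. Thus
$|D\rho|\le C_T\rho_0$, and so $|g|\le C_T$. Finally,
$\partial_jE=\ell^{-2}D\Gamma*(\rho g_j)$, and \eqref{eq:hardy-rho} yields
$4\pi\ell^2|DE|\le\|g\|_\infty I\le C_T$.
\end{proof}

\section{Continuation and proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
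We show that the solution of Proposition~\ref{prop:local} has all the stated
properties.

\smallskip
\noindent\emph{Global existence.}
Suppose that $T_*<\infty$. With $T=T_*$, Propositions~\ref{prop:comparison}
and~\ref{prop:gradient} bound $W$, $q$ and $Dq=g-g_0$ on $[0,T_*)\times\R^3$.
By \eqref{eq:GN},
\[
 \|\mathcal N(W,DW)\|_{H^1}
 \lesssim\|W\|_\infty\|DW\|_{H^1}+\|DW\|_4^2
 \lesssim\|W\|_\infty\|W\|_X .
\]
The field is bounded in $H^1$ by \eqref{eq:newton}, and the factor
$\ee^{(\gamma-1)q}$ in \eqref{eq:pressure} is bounded in $W^{1,\infty}$.
Consequently $\|F(t,y(t))\|_{H^1}\le C(1+\|y(t)\|_{H^2})$, with $C$ independent
of $t<T_*$. The linear estimate \eqref{eq:linear} gives
\[
 \|y(t)\|_{H^2}^2\le C+C\int_0^t\|y(s)\|_{H^2}^2\,ds .
\]
Thus $\|y\|_{H^2}$ is bounded on $[0,T_*)$, contrary to
Proposition~\ref{prop:local}. So $T_*=\infty$, and we may take $S=T$ for any
$T>0$. Lemma~\ref{lem:integration} and Propositions~\ref{prop:energy},
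\ref{prop:comparison} and~\ref{prop:gradient} then give \eqref{eq:relative}
and \eqref{eq:sup}.

\smallskip
\noindent\emph{Regularity.}
By definition,
\[
 g=z+d,\qquad u=w-z-\sigma td,\qquad v=u+g .
\]
Since $g_0-d$ and $Dd$ lie in $H^2$, assertions
\eqref{eq:reg-shifts}--\eqref{eq:reg-time} and the velocity trace follow from
\eqref{eq:y-reg}.

Next, $\rho=\rho_0\ee^q\in C_t(L^1\cap L^2)$. For $0\le j\le3$, multiplication
by $d$ is bounded on $H^j$, and
$\|f\phi\|_{H^j}\lesssim\|f\|_{H^{\max(j,2)}}\|\phi\|_{H^j}$. Applying these
bounds to $D\rho=\rho(z+d)$ with $j=0,1,2$ in turn gives $\rho\in C_tH^3$, with
$\rho(0)=\rho_0$. The case $j=3$ gives $\rho\in L^2_tH^4$. In the same way
$\rho u\in C_tH^2\cap L^2_tH^3$, so \eqref{eq:mass} completes
\eqref{eq:reg-rho}. Now \eqref{eq:newton} yields \eqref{eq:reg-field} and
$V\in C_tC_0$. In particular all derivatives in \eqref{eq:model} are locally
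integrable.

\smallskip
\noindent\emph{Decay.}
The embeddings $H^2\subset X\subset C_0$ show that $\rho,u,v,g,E$ also belong
to $C_tC_0$. The range of each path is compact in $C_0$, so the decay at
infinity is uniform in time. Thus $(\rho,u,V)$ is a positive strong solution.

\smallskip
\noindent\emph{Uniqueness.}
Let $(\rho,u,V)$ now be any positive strong solution on $[0,T]$ with
\eqref{eq:regularity} and the given traces. Form $g=D\log\rho$, $W=(u+g,g)$ and
$y=W-\overline W$. By \eqref{eq:reg-shifts} and \eqref{eq:data}, $y\in C_tH^2$
and $u,g\in C_tX$. The traces give $W(0)=(v_0,g_0)$. By \eqref{eq:mass},
\[
 h(t)-h_0=-\int_0^t(\Div u+u\cdot g)\,ds\in L^6 ,
\]
so $h-h_0=Q(g-g_0)$ by \eqref{eq:Q}. This function is bounded, whence
$\rho(t)\in L^1\cap L^2$ and $V=\ell^{-2}\Gamma*\rho$. The relations
\eqref{eq:closure} therefore hold, and Lemma~\ref{lem:effective} shows that $y$
solves \eqref{eq:y}. By Proposition~\ref{prop:local} it is the solution
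constructed above, and it determines $(\rho,u,V)$.
\end{proof}

\appendix
\section{Local theory for the semilinear system}\label{app:local}

\subsection{The initial profile}

The next lemma also explains why no condition on $p_0$ is imposed for
$\gamma\ge5/4$. Its proof follows \cite[Lemma A.1]{HZ}.

\begin{lemma}\label{lem:data}
The hypotheses of Theorem~\ref{thm:main} imply \eqref{eq:data}.
\end{lemma}

\begin{proof}
By Sobolev's inequality, $g_0-c\in X\subset C_0$ for some $c\in\R^3$. Then
$\frac d{ds}h_0(sc)\to|c|^2$ as $s\to\infty$. Since $\rho_0$ is bounded, $c=0$.
Thus $g_0\in X$, and convolution gives $d\in X\cap W^{3,\infty}$ and
$Dd\in H^2$. The difference $d-g_0=\int_0^1G_s*\Delta g_0\,ds$ lies in $L^2$
and has gradient in $H^1$, so it belongs to $H^2$.

Using $\sqrt{\rho_0}\,g_0=2D\sqrt{\rho_0}$ and $\|D\chi_R\|_3=\|D\chi\|_3$, we
have
\begin{align*}
 \int\chi_R\sqrt{\rho_0}\,|g_0|^2\dx
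 &=-2\int\sqrt{\rho_0}\,(\chi_R\Div g_0+g_0\cdot D\chi_R)\dx\\
 &\le2M^{1/2}\bigl(\|\Div g_0\|_2+\|g_0\|_6\|D\chi\|_3\bigr).
\end{align*}
By Fatou's lemma $\rho_0^{1/4}g_0\in L^2$. Hence $p_0\in L^2$ for
$\gamma\ge5/4$, while for $1<\gamma<5/4$ this is assumed. In either case
$Dp_0=\gamma\rho_0^{\gamma-1}Dg_0+(\gamma-1)p_0\otimes g_0\in L^2$.
\end{proof}

\subsection{Contraction and recovery of the density}\label{subsec:contraction}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Consider an interval $[t_0,t_0+\tau]\subset[0,T]$. For an initial value in
$H^2$ and a source in $L^2_tH^1$, the heat equation has exactly one solution
in $C_tH^2$, and the energy estimate bounds it in $C_tH^2\cap L^2_tH^3$.
The system $y_t-\mathcal Py=f$ is triangular. We solve first for $w$, and then
for $z$ with the additional source $-D\Div w\in L^2_tH^1$. This gives
\begin{equation}\label{eq:linear}
 \|y\|_{C_tH^2}+\|y\|_{L^2_tH^3}
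 \le A\bigl(\|y(t_0)\|_{H^2}+\|f\|_{L^2_tH^1}\bigr),
\end{equation}
where $A$ depends only on $T$.

Given $\tilde y\in C_tH^2$, solve this system with $f=F(t,\tilde y)$. We have
$\|f\|_{L^2_tH^1}\le\sqrt\tau\,\|f\|_{C_tH^1}$, and likewise for differences.
By Lemma~\ref{lem:lipschitz}, the map $\tilde y\mapsto y$ is a contraction of
the closed ball of radius $A\|y(t_0)\|_{H^2}+1$ in $C_tH^2$ when $\tau$ is
small. For fixed data, the choice of $\tau$ depends only on $T$ and an upper
bound for $\|y(t_0)\|_{H^2}$. We obtain a maximal solution, whose $H^2$ norm
is unbounded if $T_*<\infty$. Uniqueness follows from \eqref{eq:linear} for the
difference of two solutions and Gr\"onwall's lemma. The equation gives the
regularity of $y_t$.

It remains to return to \eqref{eq:model}. By \eqref{eq:W}, $\curl g\in C_tL^2$
solves the heat equation with zero source and zero initial value, so it
vanishes. Then $Dq=g-g_0$ by \eqref{eq:Q}, which means that $g=D\log\rho$.
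With $u=v-g$ and $\Delta g=D\Div g$, the second equation of \eqref{eq:W} becomes
\[
 g_t=-D\phi,\qquad\phi=\Div u+u\cdot g .
\]
Since $u,g\in C_tX$, we have $\phi\in C_tL^6$ and $D\phi\in C_tL^2$.
Integrating in time and applying $Q$ gives $q=-\int_0^t\phi\,ds$, which is
\eqref{eq:mass}. The first equation of \eqref{eq:W} is \eqref{eq:Lv}, so
Lemma~\ref{lem:effective} gives \eqref{eq:mom}. Equation \eqref{eq:poisson} and
the initial conditions hold by construction.
\end{proof}

\end{document}
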